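# How many features does an Indian buffet find? Exact posterior limits for the number of features and clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indian buffet processes, their negative binomial analogue, and Dirichlet process mixtures are used so that the number of latent features or clusters can be learned from data. We determine the asymptotic posterior of this number $K_n$ when the true number $k$ is finite. For the negative binomial Indian buffet process with a Poisson factor likelihood and a gamma prior of shape $a$ on the mass parameter, the posterior of $K_n-k$ converges to the negative binomial law $\mathrm{NB}(k+a,\frac12)$. The same limit holds for the linear-Gaussian Indian buffet model, and analogous limits hold for Dirichlet process location and location-scale mixtures of Gaussians. Thus the usual hyperprior, known to give consistency for certain kernels of bounded support, does not give it in the standard models. For a fixed concentration parameter we find the exact growth constant of $K_n$ and the exact exponent of the marginal likelihood. We also show that empirical Bayes is inconsistent, and we find the sharp condition under which a deterministic tuning is consistent.

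## 1. Introduction

Heaukulani and Roy [1] derived the negative binomial Indian buffet process (NB-IBP) in order to compute posteriors in latent feature models with an unknown number of features. In their Section 5 they describe a Poisson factor likelihood and a gamma prior on the mass parameter. Does the resulting posterior learn the number of features, and if not, what does it converge to? The same question for the number of clusters in a Dirichlet process (DP) mixture has been studied for over a decade. We answer both by one argument.

The best previous results concern DP mixtures with concentration parameter $\alpha$, fitted to data from a finite mixture with $D$ free parameters.

* Miller and Harrison [2, 3] proved inconsistency for fixed $\alpha$. Yang, Xia, Ho and Jordan [4] bounded from below the posterior odds of consecutive values of $K_n$, and noted that their growth rate was unknown.
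* Ascolani, Lijoi, Rebaudo and Zanella [5] proved that a hyperprior on $\alpha$ can restore consistency. They treat location kernels of bounded support with completely separated components, and a Gaussian kernel with constant data. They left open other kernels, including Gaussian data, and asked whether empirical Bayes is consistent.
* Ohn and Lin [6] showed that letting $\alpha$ decay at a suitable polynomial rate keeps $K_n$ bounded.
* Hairault, Robert and Rousseau [7] bounded the marginal likelihood ratio above by $n^{-D/2-t}$ for some $t>0$.
* Ascolani [8] treats location kernels on a compact parameter set with fixed $\alpha$. He proved the lower bound $n^{-(D+\alpha)/2}$ for that ratio and identified $n^{-1/2}$ as the scale below which the prior governs the weights. For sufficiently large $\alpha$ he showed that $K_n$ lies between two constant multiples of $\log n$.

For Indian buffet models there are contraction results when the dimension of the data grows, such as [9]. I know of no previous nondegenerate limit law for the posterior of $K_n$ in any of the models below.

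## 2. Models and results

An *atom* is a pair $x=(w,\theta)$ consisting of a weight and a location. Locations lie in an open set $\Theta\subset\mathbb R^d$ with base law $H$. A *configuration* $G$ is a countable collection of atoms. Given $G$, the observations are i.i.d. with law $P_G$. As in [1], $\mathrm{NB}(r,p)$ has mass $(r)_jp^j(1-p)^r/j!$ at $j\ge0$.

**Feature models.** Here $G$ is a Poisson process with intensity $\alpha\,w^{-1}(1-w)^{c-1}dw\,H(d\theta)$ on $(0,1)\times\Theta$. This is the beta process of [1] with $\alpha=cT$. Each observation has its own independent counts $W_x$, $x\in G$, and signal $\Lambda=\sum_xW_x\theta$. The constants $c,r>0$ are fixed.

* **F1 (NB-IBP Poisson factor model [1]).** $W_x\sim\mathrm{NB}(r,w)$. The coordinates of the observation are independent $\mathrm{Poisson}(\Lambda_i)$. $H$ is a product of gamma laws on $(0,\infty)^d$.
* **F2 (linear-Gaussian IBP [10]).** $W_x\sim\mathrm{Bernoulli}(w)$. The observation is $N(\Lambda,I_d)$. $H$ is a nondegenerate Gaussian law.

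**Mixture models.** Here $G\sim\mathrm{DP}(\alpha,H)$, and $P_G$ has density $\sum_xwf_\theta$.

* **M1 (location).** $f_\theta=N(\theta,I_d)$, and $H$ is a nondegenerate Gaussian law.
* **M2 (location-scale [11]).** $\theta=(z,\sigma)$ and $f_\theta=N(z,\sigma^2)$ on $\mathbb R$. Under $H$, $\sigma^2$ is inverse gamma. Given $\sigma$, $z$ is Gaussian with fixed mean and with variance either constant or proportional to $\sigma^2$.

The data $Y=(Y_1,\dots,Y_n)$ are i.i.d. from $P_0=P_{\xi^0}$, where $\xi^0$ consists of $k\ge1$ atoms $(w_j^0,\theta_j^0)$ with distinct locations. The true weights lie in $(0,1)$ in feature models. They are positive and sum to one in mixtures. In F2 we assume that the $2k$ vectors $\pm\theta_j^0$ are distinct.

Let $K_n$ be the number of atoms used by the $n$ observations, that is, the number of features or clusters. Put
$$\kappa=\begin{cases}k&\text{in F1, F2},\\ k-1&\text{in M1, M2},\end{cases}\qquad D=\kappa+kd,\qquad L=\log n .$$
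In F1, F2 and M1 put $\rho=\frac12$. In M2, let $\sigma_*$ be the largest true standard deviation and put
$$\rho=\int\min\{\tfrac12,\ \sigma_*^2/\sigma^2\}\,H(d\theta).$$
Let $\ell_n(G)=\prod_i(dP_G/dP_0)(Y_i)$. The *evidence* $m_n(\alpha)$ is the prior expectation of $\ell_n(G)$ given $\alpha$. We write $\Pi$ for the posterior. Convergence of posterior laws means convergence in total variation, in probability under the true law of the data.

**Theorem 1 (hyperprior).** *Let $\alpha$ have a prior $\pi$ with finite moments of all orders and a density asymptotic to $C\alpha^{a-1}$ at $0$, where $a,C>0$. For example, $\pi$ may be any gamma law of shape $a$. In each of the four models, the posterior of $\alpha\log n$ converges to the gamma law with shape $\kappa+a$ and rate $1-\rho$, and*
$$\Pi(K_n-k\in\cdot\mid Y)\longrightarrow \mathrm{NB}(\kappa+a,\rho).$$
*In particular, $\Pi(K_n=k\mid Y)\to(1-\rho)^{\kappa+a}<1$.*

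In F1, F2 and M1 the limit does not depend on the dimension, the base measure, the rate of the gamma prior, or the separation of the true atoms. With five true features and an exponential prior, the posterior probability of the truth tends to $1/64$, and the limit law of $K_n$ has mean $11$.

**Theorem 2 (fixed $\alpha$).** *For every $\alpha>0$,*
$$m_n(\alpha)=n^{-D/2-(1-\rho)\alpha+o_P(1)},\qquad \Pi(K_n=k\mid Y,\alpha)=n^{-\rho\alpha+o_P(1)} .$$
*Moreover, $\Pi(|K_n/\log n-\rho\alpha|>\varepsilon\mid Y,\alpha)\to0$ in probability for every $\varepsilon>0$.*

Under the prior, $K_n\sim\alpha\log n$. So in F1, F2 and M1 the data remove asymptotically half of the superfluous atoms.

**Theorem 3 (other choices of $\alpha$).**

*(a) If $\kappa\ge1$, no fixed hyperprior is consistent. For every probability law $\pi$ on $(0,\infty)$ there is a deterministic subsequence along which $\Pi(K_n=k\mid Y)\le e^{-\rho\kappa}+o_P(1)$.*

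*(b) Let $\kappa\ge1$, and let $\hat\alpha_n$ maximize $m_n$ over a fixed interval $[0,\bar\alpha]$, $\bar\alpha>0$. Then $\hat\alpha_n\log n\to\kappa/(1-\rho)$ in probability, and the plug-in posterior of $K_n-k$ converges to $\mathrm{Poisson}(\kappa\rho/(1-\rho))$.*

*(c) Let $\alpha_n$ be deterministic, with $\alpha_n\ge n^{-B}$ for some $B$. Then $\Pi(K_n=k\mid Y,\alpha_n)\to1$ in probability if and only if $\alpha_n\log n\to0$.*

**Outline.** Put $b(\theta)=\frac12$, except in M2, where $b(\theta)=\max\{\frac12,1-\sigma_*^2/\sigma^2\}$. Then
$$\bar b:=\int b\,dH=1-\rho .$$
The data detect a superfluous atom at $\theta$ when its weight exceeds about $n^{-b(\theta)}$, but the sample uses the atom as soon as its weight exceeds about $1/n$. The prior mean number of atoms between these scales is about $\rho\alpha\log n$. The scale $n^{-1/2}$, and the method of comparing prior masses, appear in Rousseau and Mengersen [12] and in [7, 8].

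The main difficulty is to exclude configurations in which many atoms combine to imitate the truth, on a noncompact space and without strong identifiability. Section 4 does this by anti-concentration. Section 5 computes the evidence, and Section 6 deduces the theorems. These sections use four properties of the models, stated in Section 3 and verified in Section 7.

## 3. Setup

Throughout, $n$ is large, and $C,c_0$ are positive constants that may change from line to line. *Negligible* means $O(n^{-A})$ for every $A$. We use $\mathbb P_0,\mathbb E_0$ for the data and $\mathsf P_\alpha,\mathsf E_\alpha$ for the prior. The first coordinate of $\theta$ is always called $z$.

Let $h$ be the Hellinger distance, that is, the $L^2$ distance between root densities. Since $P_0$ has an everywhere positive density,
$$\mathbb E_0[\ell_n(G);\Omega]=P_G^n(\Omega),\qquad \mathbb E_0|\ell_n(G)-\ell_n(G')|\le2\sqrt n\,h(P_G,P_{G'}).\tag{1}$$

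### 3.1 Separating $k$ atoms from the rest

Let $\mu=\nu\otimes H$. For features, $\nu(dw)=w^{-1}(1-w)^{c-1}dw$ on $(0,1)$. For mixtures, $\nu(dw)=w^{-1}e^{-w}dw$ on $(0,\infty)$. In both cases $\nu(w\ge s)=\log(1/s)+O(1)$ as $s\downarrow0$.

The letter $\xi$ denotes an ordered configuration of $k$ atoms, with weights summing to one in mixtures. It has $D$ free coordinates. The letter $\eta$ denotes a collection of atoms with finite total weight $|\eta|$. Let $\xi\oplus\eta$ be their union, with all weights divided by $1+|\eta|$ in mixtures.

Each ordered choice of $k$ distinct atoms of $G$ gives one representation $G=\xi\oplus\eta$. Summing over these choices, for $F\ge0$ we have
$$\mathsf E_\alpha\sum_{\xi\oplus\eta=G}F(\xi,\eta)=\alpha^\kappa\int\mathsf E_\alpha[g_\alpha(\eta)F(\xi,\eta)]\,\omega(d\xi),\tag{2}$$
where on the right $\eta$ is a Poisson process of intensity $\alpha\mu$. For features this is the multivariate Mecke formula, with $g_\alpha=1$ and $\omega=\mu^{\otimes k}$. For mixtures,
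$$\omega(d\xi)=\frac{dw_1\cdots dw_{k-1}}{w_1\cdots w_k}\prod_jH(d\theta_j),\qquad g_\alpha(\eta)=\Gamma(1+\alpha)\,e^{|\eta|}(1+|\eta|)^{-\alpha}.$$

To see this, write $G$ as a normalized Poisson process of intensity $\alpha\mu$ and apply the Mecke formula. Let $s$ be the total weight of the chosen atoms. The total weight of the others is $\mathrm{Gamma}(\alpha,1)$ and is independent of their normalized configuration. Integrating out $s$ gives $v=|\eta|$ the density
$$\alpha\int_0^\infty s^{-1}e^{-s}\,\frac{s^\alpha v^{\alpha-1}e^{-sv}}{\Gamma(\alpha)}\,ds=\alpha v^{\alpha-1}(1+v)^{-\alpha},$$
which is $g_\alpha$ times the gamma density.

### 3.2 Test functions

We use a countable family of bounded functions $\varphi_t$, each with an associated function $\Psi_t$ of one atom.

* **F1.** For rational $t\in[0,1]^d$, let $\varphi_t(y)=\prod_i(1-t_i)^{y_i}$ and $\Psi_t=r\log\frac{1-w}{1-we^{-t\cdot\theta}}$.
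* **F2.** For rational $t$ with $\max_j|t\cdot\theta_j^0|<1$, let $\varphi_t(y)=e^{it\cdot y+|t|^2/2}$ and $\Psi_t=\log(1-w+we^{it\cdot\theta})$, using the principal branch.
* **M1, M2.** For multi-indices $t$, let $\varphi_t(y)=y^te^{-|y|^2/2}$ and $\Psi_t=w\int\varphi_tf_\theta$.

For features, $P_G\varphi_t=\exp\sum_{x\in G}\Psi_t(x)$ and $P_0\varphi_t\ne0$. For mixtures, $P_G\varphi_t=\sum_{x\in G}\Psi_t(x)$.

Let $\chi_1,\chi_2,\dots$ be real functions bounded by $1$ that list the rescaled real and imaginary parts of all $\varphi_t$, together with a countable class determining weak convergence. Put
$$d_N(G)=\max_{l\le N}|P_G\chi_l-P_0\chi_l| .$$

**Additivity.** Fix finitely many $t$ and take $N$ large enough. If $\varepsilon$ is small and $d_N(G)\le\varepsilon$, then each $\sum_{x\in G}\Psi_t(x)$ lies within $C\varepsilon$ of a constant, modulo $2\pi i$ in F2.

For $R\ge1$, let $\Omega_n$ be the event that
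$$\Big|n^{-1}\sum_i\chi_l(Y_i)-P_0\chi_l\Big|\le R\,2^l/\sqrt n\quad\text{for all }l.$$
In M2 we also require $\max_i|Y_i|\le y_n:=\sigma_*\sqrt{2L}+\max_j|z_j^0|$. By Chebyshev's inequality and the Gaussian tail bound, $\limsup_n\mathbb P_0(\Omega_n^c)\le R^{-2}$.

Write $p_n(G)=P_G^n(\Omega_n)$. Hoeffding's inequality gives
$$p_n(G)\le C_{N,R}\exp\{-n\,d_N(G)^2/8\}.\tag{3}$$
In particular, $p_n(G)$ is negligible, uniformly over $G$ with $d_N(G)\ge L/(2\sqrt n)$.

### 3.3 Four properties

Put $v_t(w,\theta)=w^{-1}\partial_z\Psi_t(w,\theta)$. This extends continuously to $w=0$.

Call a family of nonnegative random variables *tame* if there are $C,\beta>0$ such that every member $X$ satisfies $\Pr(X>1/u)\le Cu^\beta$ for $0<u<1$. Finite sums, products and positive powers of tame variables are tame.

**(P1) Identification.** For each $M$ there are a constant $C_0$ and a compact set $\mathcal K_0\ni\xi^0$ of $k$-atom configurations with the following properties. In $\mathcal K_0$, the $j$th location is $\theta_j^0$, or $\pm\theta_j^0$ in F2. For each neighbourhood $\mathcal K$ of $\mathcal K_0$ there are $N$ and $\varepsilon>0$ such that $G$ is *anchored in $\mathcal K$* whenever $d_N(G)\le\varepsilon$ and all but at most $M$ of its atoms have combined weight at most $\varepsilon$.

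Here "anchored in $\mathcal K$" means that $G=\xi\oplus\eta$ with $\xi\in\mathcal K$ and $\eta$ *admissible*. In mixtures, admissible means $|\eta|\le C_0$. In feature models every $\eta$ is admissible.

**(P2) Rank.** Let $\xi\in\mathcal K_0$, and let $\theta$ differ from the true locations. The $D$ partial derivatives of $\sum_{x\in\xi}\Psi_t(x)$ with respect to $\xi$, together with $v_t(0,\theta)$, are linearly independent over $\mathbb R$ as functions of $t$.

**(P3) Nondegeneracy.** Let $x$ be a random atom. For features, it is drawn from $\mu$ conditioned on $w\ge s$, where $0<s\le\frac12$. For mixtures, $w$ is fixed and $\theta\sim H$. For each $m$ there are $t_1,\dots,t_m$ such that $v=(\operatorname{Re}v_{t_l})_{l\le m}$ has the following properties, uniformly in $s$ or $w$.

* (a) The variables $1/|\gamma\cdot v(x)|$, for unit vectors $\gamma\in\mathbb R^m$, form a tame family.
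* (b) There is a tame $\tau(x)\ge1$ that bounds three quantities: $|z|$; the conditional density of $z$ given the other coordinates of $x$, evaluated at $z$; and $|v|+|\partial_zv|$ along the segment on which $z$ moves by at most $1/\tau(x)$.

**(P4) Hellinger bounds.** Near $\xi^0$ we have $h(P_\xi,P_0)\le C|\xi-\xi^0|$. Further, fix $\delta\in(0,1)$ and a compact $\Theta'\subset\Theta$. Put $1/q(\theta)=\min\{1,b(\theta)+\delta/2\}$ on $\Theta'$ and $q=1$ elsewhere. For $\xi$ in a sufficiently small neighbourhood of $\mathcal K_0$ and $|\eta|\le\frac12$,
$$h(P_\xi,P_{\xi\oplus\eta})\le C\sum_{(w,\theta)\in\eta}w^{q(\theta)/2}.$$

## 4. Prior mass of configurations that fit the data

**Lemma 4 (few large atoms).** *For every $A$ and $\delta\in(0,\frac14]$ there are $M,N,C$ such that, for all $\alpha>0$,*
$$\mathsf P_\alpha\big(d_N(G)\le L/\sqrt n,\ \ G\text{ has at least }M\text{ atoms of weight}\ge n^{-1/2+\delta}\big)\le Cn^{-A}.$$

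*Proof.* Put $s=n^{-1/2+\delta}$ and $\varepsilon=L/\sqrt n$, so that $\varepsilon/s\le n^{-\delta/2}$. For features, condition on the number of atoms with $w\ge s$ and on all smaller atoms. For mixtures, condition on all weights. The atoms with $w\ge s$ are then independent and distributed as in (P3), whatever the value of $\alpha$.

Let $M=mJ$, with $m$ and $J$ to be chosen, and split $M$ of these atoms into $J$ blocks of size $m$. Put $u=(\varepsilon/s)^{1/(14m)}$. Call a block $x_1,\dots,x_m$ *good* if $\tau(x_j)\le1/u$ for all $j$ and
$$|\det(v(x_1),\dots,v(x_m))|\ge u^m .$$
The absolute determinant is at least $\prod_j|\gamma_j\cdot v(x_j)|$, where $\gamma_j$ is a unit vector orthogonal to $v(x_1),\dots,v(x_{j-1})$, chosen as a function of these vectors. By (P3), a block is bad with probability at most $Cu^\beta$, where $C,\beta$ depend on $m$. So all blocks are bad with probability at most $(Cu^\beta)^J$.

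Now fix one block and condition on everything except its coordinates $\mathbf z=(z_1,\dots,z_m)$. Let
$$F(\mathbf z)=\sum_{j\le m}(\operatorname{Re}\Psi_{t_l}(x_j))_{l\le m}.$$
By additivity, $d_N(G)\le\varepsilon$ confines $F(\mathbf z)$ to a fixed ball of radius $C\varepsilon$.

At a good point, the matrix with columns $v(x_j)$ has norm at most $\sqrt m/u$. Its least singular value is therefore at least $c_0u^{2m-1}$. Cover $[-1/u,1/u]^m$ by $Cu^{-m(2m+2)}$ cubes of side $u^{2m+1}$. If $\mathbf z,\mathbf z'$ are good points in one cube, then
$$F(\mathbf z)-F(\mathbf z')=\sum_jw_j(z_j-z_j')\,\bar v_j,\qquad |\bar v_j-v(x_j)|\le u^{2m},$$
where $\bar v_j$ is the average of $v$ between $z_j$ and $z_j'$. Hence, for small $u$,
$$|F(\mathbf z)-F(\mathbf z')|\ge s\,u^{2m}|\mathbf z-\mathbf z'| .$$
The good points of one cube that $F$ maps into the ball thus have volume at most $Cu^{-2m^2}(\varepsilon/s)^m$. The density of $\mathbf z$ at good points is at most $u^{-m}$. Summing over cubes, the probability that the block is good and $d_N(G)\le\varepsilon$ is at most
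$$Cu^{-4m^2-3m}(\varepsilon/s)^m\le Cu^{-7m^2}(\varepsilon/s)^m=C(\varepsilon/s)^{m/2}.$$

The probability in the lemma is therefore at most $(Cu^\beta)^J+CJ(\varepsilon/s)^{m/2}$. Choose $m$ large, and then $J$ large. ∎

**Lemma 5 (anchoring).** *For every $A$ there are $\mathcal K_0,C_0$ as in (P1) such that, for every neighbourhood $\mathcal K$ of $\mathcal K_0$ and all $\bar\alpha,R$,*
$$\sup_{\alpha\le\bar\alpha}\mathsf E_\alpha[p_n(G);\ G\text{ is not anchored in }\mathcal K]\le Cn^{-A}.$$

*Proof.* Take $M$ from Lemma 4 with $\delta=\frac14$, and take $\mathcal K_0,C_0$ from (P1). Let $S$ be the combined weight of the atoms lighter than $n^{-1/4}$. We claim that $\mathsf P_\alpha(S>n^{-1/8})$ is negligible, uniformly in $\alpha\le\bar\alpha$.

For features, Campbell's formula gives $\mathsf E_\alpha\exp(n^{1/4}S)\le C$, which proves the claim. For mixtures, use the stick-breaking representation with $J=\lceil L^2\rceil$. Then $S\le Jn^{-1/4}+e^{-E}$, where $E$ is a sum of $J$ independent exponential variables of rate $\alpha$. The probability $\Pr(E\le L)=\Pr(\mathrm{Poisson}(\alpha L)\ge J)$ is negligible.

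Take $N$ large enough for both Lemma 4 and (P1). By (3), Lemma 4 and the claim, at a cost $Cn^{-A}$ we may assume that $d_N(G)\le L/\sqrt n$ and that all but $M$ atoms have combined weight at most $n^{-1/8}$. By (P1), every such $G$ is anchored. ∎

**Lemma 6 (volumes).** *Fix $\mathcal K_0,C_0$ as in (P1).*

*(a) There are a compact neighbourhood $\mathcal K_1$ of $\mathcal K_0$ and an integer $N_1$ such that, for all admissible $\eta$ and $\varepsilon>0$,*
$$\omega\{\xi\in\mathcal K_1:d_{N_1}(\xi\oplus\eta)\le\varepsilon\}\le C\varepsilon^D.$$
*Consequently, with $C_1$ independent of $\eta$,*
$$\int_{\mathcal K_1}p_n(\xi\oplus\eta)\,\omega(d\xi)\le C_1n^{-D/2}.\tag{4}$$

*(b) Let $\Theta'$ be compact and contain no true location. There are a neighbourhood $\mathcal K$ of $\mathcal K_0$ and constants $N,w_0,C$ such that, for all admissible $\eta$, $w\le w_0$ and $\varepsilon>0$,*
$$(\omega\otimes H)\big\{(\xi,\theta)\in\mathcal K\times\Theta':d_N\big(\xi\oplus(\eta\cup\{(w,\theta)\})\big)\le\varepsilon\big\}\le C\varepsilon^{D+1}/w .$$

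*Proof.* It suffices to treat small $\varepsilon$. We prove (b) first. By (P2), at each point of $\mathcal K_0\times\{0\}\times\Theta'$ there are finitely many $t$ for which the matrix formed by the $D+1$ functions in (P2) has full column rank. For these $t$, put
$$F(\xi,z)=\Big(\sum_{x\in\xi}\Psi_t(x)+\Psi_t(w,\theta)\Big)_t,$$
holding $w$ and the other coordinates of $\theta$ fixed. By continuity of the derivatives, on a small convex product neighbourhood of the point,
$$|F(\xi,z)-F(\xi',z')|\ge c_0\big(|\xi-\xi'|+w|z-z'|\big).$$

By additivity, $d_N\le\varepsilon$ confines $F$ to a ball of radius $C\varepsilon$. In mixtures this uses that the normalizing factor $1+|\eta|+w$ is fixed and bounded. In F2 we get a bounded number of balls, because $F$ is bounded. The relevant set of $(\xi,z)$ thus has volume at most $C\varepsilon^{D+1}/w$. The densities of $\omega$ and $H$ are locally bounded, so a finite cover proves (b).

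The same argument without the extra atom proves the first bound in (a). Combining it with (3) and summing over the shells $j\le\sqrt n\,d_{N_1}<j+1$ gives (4). ∎

## 5. The evidence

**Proposition 7.**

*(i) There are random variables $Z_n>0$, with $n^{D/2}Z_n$ and its reciprocal bounded in probability, such that for every $t>0$,*
$$L^\kappa m_n(t/L)/Z_n\to t^\kappa e^{-\bar bt}\quad\text{in probability.}$$

*(ii) For all $\delta,A,\bar\alpha,R$ there is $C$ such that, for $0<\alpha\le\bar\alpha$,*
$$\mathbb E_0[m_n(\alpha);\Omega_n]\le C\alpha^\kappa n^{-D/2-(\bar b-\delta)\alpha}+Cn^{-A}.$$

*(iii) For fixed $\alpha,\delta>0$, we have $\mathbb P_0\big(m_n(\alpha)\ge n^{-D/2-\bar b\alpha-\delta}\big)\to1$.*

*(iv) For all $A,R$, we have $\mathbb E_0[m_n(\alpha);\Omega_n]\le Cn^{-A}$, uniformly in $18A\le\alpha\le n^{1/16}$.*

*Proof.* By (1), $\mathbb E_0[m_n(\alpha);\Omega_n]=\mathsf E_\alpha p_n(G)$.

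**Step 1: three regions of atoms.** Fix $A\ge D$. Take $\mathcal K_0,C_0$ from Lemma 5 and $\mathcal K_1,N_1,C_1$ from Lemma 6(a). These are chosen before $\delta$ and do not depend on it.

Now let $0<\delta<\frac18$. Choose a compact $\Theta'$ that contains no true location and has $H(\Theta')\ge1-\delta$. Choose a neighbourhood $\mathcal K\subset\mathcal K_1$ of $\mathcal K_0$ small enough for (P4) and Lemma 6(b), and such that the $k$ locations of $\xi\in\mathcal K$ range over disjoint sets. Define
$$I=\{w\le n^{-1-\delta}\}\cup\{\theta\in\Theta',\ w\le n^{-b(\theta)-\delta}\},$$
$$V=\{\theta\in\Theta',\ n^{-b(\theta)+\delta}\le w\le n^{-\delta}\},\qquad U=(I\cup V)^c .$$
Atoms in $I$ will be invisible to the data, and atoms in $V$ visible. Since $\frac12\le b<1$,
$$\bar bL-C\le\mu(I^c)\le(\bar b+2\delta)L+C,\qquad\mu(V)\ge(\bar b-3\delta)L-C,\qquad\mu(U)\le5\delta L+C.\tag{5}$$

Split $V$ into $V_1=V\cap\{b=\frac12\}$ and $V_2=V\setminus V_1$. The set $V_2$ is nonempty only in M2. If $\eta$ is admissible and has an atom $(w,z,\sigma)\in V_2$, the Gaussian tail estimate gives, uniformly,
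$$P_{\xi\oplus\eta}(Y_1>y_n)\ge c_0\,w\,n^{-\sigma_*^2/\sigma^2-o(1)}\ge n^{-1+\delta/2}.$$
Therefore
$$p_n(\xi\oplus\eta)\le\exp(-n^{\delta/2})\quad\text{if $\eta$ is admissible and meets }V_2.\tag{6}$$

**Step 2: proof of (ii).** Apply (3), Lemma 5, and Lemma 4 with $\delta/2$. At a cost $Cn^{-A}$, we may restrict to $G$ that are anchored in $\mathcal K$ and have fewer than $M'$ atoms of weight at least $n^{-1/2+\delta/2}$, for some constant $M'$. By (6), we may then assume that the corresponding $\eta$ has at most $M'$ atoms in $V$.

The factor $g_\alpha$ is bounded for admissible $\eta$ and $\alpha\le\bar\alpha$. So (2) and (4) give
$$\mathsf E_\alpha p_n(G)\le Cn^{-A}+C\alpha^\kappa n^{-D/2}\Pr\big(\mathrm{Poisson}(\alpha\mu(V))\le M'\big).$$
The last probability is at most $\delta^{-M'}e^{-(1-\delta)\alpha\mu(V)}\le Cn^{-(\bar b-4\delta)\alpha}$. Since $\delta$ is arbitrary, (ii) follows.

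**Step 3: the main term.** Let
$$B_n=\{\xi\in\mathcal K:d_{N_1}(\xi)\le L/\sqrt n\},\qquad Z_n^\delta=\int_{B_n}\ell_n(\xi)\,\omega(d\xi).$$
By Lemma 6(a), $\omega(B_n)\le CL^Dn^{-D/2}$ and $\mathbb E_0[Z_n^\delta;\Omega_n]\le C_1n^{-D/2}$.

For fixed small $\varepsilon$, the ball of radius $\varepsilon/\sqrt n$ about $\xi^0$ eventually lies in $B_n$. On this ball $\mathbb E_0|\ell_n(\xi)-1|\le C\varepsilon$, by (1) and (P4). Markov's inequality gives
$$\limsup_n\mathbb P_0\big(n^{D/2}Z_n^\delta<c_0\varepsilon^D\big)\le C\varepsilon,\tag{7}$$
with constants independent of $\delta$.

Call $(\xi,\eta)$ a *core pair* if $\xi\in B_n$, $\eta\subset I$ and $|\eta|\le n^{-1/2}$. A configuration has at most one core representation: $\xi$ must consist of its $k$ heaviest atoms, and their locations fix their order.

Let $m_n^{\rm core}(\alpha)$ be the contribution to $m_n(\alpha)$ from configurations with a core representation. Let $\eta_I$ be a Poisson process of intensity $\alpha\mu|_I$. By (2),
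$$m_n^{\rm core}(\alpha)=\alpha^\kappa e^{-\alpha\mu(I^c)}\int_{B_n}\mathsf E_\alpha\big[g_\alpha(\eta_I)\,\ell_n(\xi\oplus\eta_I);\ |\eta_I|\le n^{-1/2}\big]\,\omega(d\xi).$$
On $\Theta'$ we have $q(b+\delta)\ge(b+\delta)/(b+\delta/2)\ge1+\delta/3$. Hence, for $\alpha\le\bar\alpha$,
$$\mathsf E_\alpha|\eta_I|\le Cn^{-1/2-\delta},\qquad\mathsf E_\alpha\sum_{(w,\theta)\in\eta_I}w^{q(\theta)/2}\le Cn^{-1/2-\delta/6}.$$
Also $|g_\alpha(\eta)-g_\alpha(\emptyset)|\le C|\eta|$ for $|\eta|\le1$. By (1) and (P4), the integrand over $B_n$ therefore differs from $g_\alpha(\emptyset)\ell_n(\xi)$ by at most $Cn^{-\delta/6}$ in $L^1(\mathbb P_0)$. Multiplying by $\omega(B_n)$, we obtain, along any bounded sequence of values of $\alpha$,
$$m_n^{\rm core}(\alpha)=\alpha^\kappa e^{-\alpha\mu(I^c)}\big\{g_\alpha(\emptyset)Z_n^\delta+o_P(n^{-D/2})\big\}.\tag{8}$$
Together with (5) and (7), this proves (iii).

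**Step 4: the remainder at $\alpha=t/L$.** By Lemma 5 and (2),
$$\mathbb E_0[m_n-m_n^{\rm core};\Omega_n]\le Cn^{-A}+C_2\,\alpha^\kappa\,\mathsf E_\alpha\int_{\mathcal K}p_n(\xi\oplus\eta)\,\mathbf 1\{\eta\text{ admissible},\ (\xi,\eta)\text{ not core}\}\,\omega(d\xi),$$
where $C_2$ bounds $g_\alpha$ and does not depend on $\delta$. A non-core pair falls under at least one of the following cases. We bound the contribution of each to the last expectation.

1. *$\eta$ meets $U$.* By (4) and (5), the contribution is at most $C_1n^{-D/2}\alpha\mu(U)\le(5C_1t\delta+o(1))n^{-D/2}$.

2. *$\eta$ meets $V_2$.* The contribution is negligible by (6).

3. *$\eta$ meets $V_1$.* By (3), up to a negligible term we may replace $p_n$ by the indicator of $d_N\le L/\sqrt n$. Sum over the atoms of $\eta$ in $V_1$, and apply the Mecke formula and Lemma 6(b). The result is at most
$$C\alpha\,(L/\sqrt n)^{D+1}\int_{n^{-1/2+\delta}}^1w^{-2}\,dw=o(n^{-D/2}).$$

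4. *$\eta\subset I$ and $|\eta|>n^{-1/2}$.* This has probability $O(n^{-\delta})$, so by (4) it contributes $o(n^{-D/2})$.

5. *$|\eta|\le n^{-1/2}$ and $\xi\notin B_n$.* The total variation distance between $P_\xi$ and $P_{\xi\oplus\eta}$ is at most $C|\eta|$. So $d_{N_1}(\xi\oplus\eta)\ge(L-C)/\sqrt n$, and the contribution is negligible by (3).

Combine these bounds with (5), (8) and $g_{t/L}(\emptyset)\to1$. For every $\varepsilon>0$,
$$\limsup_{\delta\downarrow0}\ \limsup_n\ \mathbb P_0\Big(n^{D/2}\big|L^\kappa m_n(t/L)-t^\kappa e^{-\bar bt}Z_n^\delta\big|>\varepsilon\Big)\le R^{-2}.$$
The left side does not depend on $R$, so it is zero. Put $Z_n=e^{\bar b}L^\kappa m_n(1/L)$. The case $t=1$ shows that $Z_n$ inherits the upper and lower bounds on $Z_n^\delta$ from Step 3, which are uniform in $\delta$. Comparing a general $t$ with $t=1$ gives (i).

**Step 5: proof of (iv).** By (3) and Lemma 4 with $\delta=\frac14$, it suffices to bound the probability that $G$ has fewer than $M$ atoms of weight at least $n^{-1/4}$.

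In a Poisson process of intensity $\alpha\mu$, the number of atoms with $w\ge n^{-1/8}$ is Poisson with mean at least $\alpha L/9$. It is below $M$ with probability at most $2^Mn^{-\alpha/18}\le2^Mn^{-A}$. This settles the feature models. In mixtures we must also divide by the total weight. That weight exceeds $n^{1/8}$ with probability at most $2^\alpha\exp(-n^{1/8}/2)$, which is negligible for $\alpha\le n^{1/16}$. ∎

## 6. Proofs of the theorems

### 6.1 From the evidence to $K_n$

Put $K_n'=K_n-k+\kappa\ge0$. Given $\alpha$, the prior probability of any feature matrix or partition equals $\alpha^{K_n'}e^{-\lambda_n(\alpha)}$ times a factor free of $\alpha$. With $\psi$ the digamma function,
$$\lambda_n(\alpha)=\begin{cases}\alpha[\psi(c+nr)-\psi(c)]&\text{in F1, by [1, Theorem 1.2]},\\ \alpha[\psi(c+n)-\psi(c)]&\text{in F2, by [10]},\\ \sum_{i=1}^{n-1}\log(1+\alpha/i)&\text{in mixtures, by the Ewens formula.}\end{cases}$$
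In all cases $\lambda_n(\alpha)=\alpha L+O(\alpha)$ for bounded $\alpha$, and $0\le\lambda_n'\le L+C$.

Given the matrix or partition, the locations are i.i.d. from $H$, so the law of the data does not involve $\alpha$. Hence there are random variables $Z_{n,j}\ge0$, free of $\alpha$, such that
$$m_n(\alpha)=e^{-\lambda_n(\alpha)}\sum_{j\ge0}Z_{n,j}\alpha^j,\qquad\Pi(K_n'=j\mid Y,\alpha)\propto Z_{n,j}\alpha^j.\tag{9}$$
Thus the posterior of $K_n$ increases stochastically with $\alpha$, and for $s>0$,
$$\mathbb E[s^{K_n'}\mid Y,\alpha]=e^{\lambda_n(s\alpha)-\lambda_n(\alpha)}\,\frac{m_n(s\alpha)}{m_n(\alpha)}.\tag{10}$$

Let $f_n(t)=L^\kappa m_n(t/L)/Z_n$ and $f(t)=t^\kappa e^{-\bar bt}$. By (9), $e^{\lambda_n(t/L)}f_n(t)$ is nondecreasing in $t$. So the convergence $f_n\to f$ in Proposition 7(i) is uniform on compact subsets of $(0,\infty)$, in probability. Monotonicity also shows that $\sup_{t\le1}f_n(t)=O_P(1)$. If $\kappa\ge1$, it shows that the convergence is uniform on every interval $[0,T]$.

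At $\alpha=t/L$, the right side of (10) therefore converges to $s^\kappa e^{\rho t(s-1)}$. By the continuity theorem for generating functions,
$$\Pi(K_n-k\in\cdot\mid Y,\ \alpha=t/L)\to\mathrm{Poisson}(\rho t),\tag{11}$$
uniformly for $t$ in compact subsets of $(0,\infty)$. Taking $t=1$ and using (9), we get, for each fixed $j\ge0$,
$$Z_{n,\kappa+j}=Z_n\,\frac{(\rho L)^j}{j!}\,(1+o_P(1)).\tag{12}$$
In particular, for fixed $\alpha$ the posterior odds of $K_n=k+j+1$ against $K_n=k+j$ are asymptotic to $\rho\alpha\log n/(j+1)$. These are the odds studied in [4].

### 6.2 Proof of Theorem 1

The posterior density of $t=\alpha L$ is proportional to $f_n(t)L^{a-1}\pi(t/L)$. By Section 6.1, this function converges in probability in $L^1(0,T)$ to $Ct^{\kappa+a-1}e^{-\bar bt}$, for every $T$.

It remains to control $t>T$. Choose $\alpha_0>0$ such that $\pi(\alpha)\le C\alpha^{a-1}$ on $(0,\alpha_0]$. Take $A=D$. We use Proposition 7(ii) with $\delta=\frac14$ for $\alpha\le18D$, Proposition 7(iv) for $18D\le\alpha\le n^{1/16}$, and $\mathbb E_0m_n(\alpha)=1$ for larger $\alpha$. This gives
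$$\mathbb E_0\Big[\int_{T/L}^\infty m_n\,d\pi;\ \Omega_n\Big]\le\frac{Cn^{-D/2}}{L^{\kappa+a}}\int_T^\infty t^{\kappa+a-1}e^{-t/4}dt+Cn^{-D/2-\alpha_0/4}+Cn^{-D}+\pi(\alpha>n^{1/16}).$$
The last term is negligible because $\pi$ has all moments. On the other hand, $n^{D/2}L^{\kappa+a}\int_0^{1/L}m_n\,d\pi$ is bounded away from zero in probability. Let $n\to\infty$, then $T\to\infty$, then $R\to\infty$. The posterior mass of $\{t>T\}$ vanishes in this limit.

So the posterior of $t$ converges to the gamma law with shape $\kappa+a$ and rate $\bar b=1-\rho$. By (11), the posterior of $K_n-k$ converges to the corresponding mixture of $\mathrm{Poisson}(\rho t)$ laws. This mixture has generating function $\big(\frac{1-\rho}{1-\rho s}\big)^{\kappa+a}$, so it is $\mathrm{NB}(\kappa+a,\rho)$. ∎

### 6.3 Proof of Theorem 2

The formula for $m_n(\alpha)$ follows from Proposition 7(iii), and from Proposition 7(ii) with $A>D/2+\alpha$ and Markov's inequality. By (9) and (12),
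$$\Pi(K_n=k\mid Y,\alpha)=\frac{e^{-\lambda_n(\alpha)}\alpha^\kappa Z_{n,\kappa}}{m_n(\alpha)}=n^{-\rho\alpha+o_P(1)} .$$
By (10), $\mathbb E[s^{K_n'}\mid Y,\alpha]=n^{\rho\alpha(s-1)+o_P(1)}$ for each $s>0$. Chernoff's bound, with $s$ slightly above and slightly below $1$, gives the concentration of $K_n/L$ at $\rho\alpha$. ∎

### 6.4 Proof of Theorem 3

**(a)** Let $J_n=\int\alpha^\kappa e^{-\lambda_n(\alpha)}\pi(d\alpha)$. Let $\pi_n$ be the probability law $J_n^{-1}\alpha^\kappa e^{-\lambda_n(\alpha)}\pi(d\alpha)$, and let $a_n$ be its mean. By (9), (12) and Jensen's inequality, for each fixed $j$,
$$\frac{\Pi(K_n=k+j\mid Y)}{\Pi(K_n=k\mid Y)}=\frac{Z_{n,\kappa+j}}{Z_{n,\kappa}}\int\alpha^j\,d\pi_n\ge(1+o_P(1))\frac{(\rho La_n)^j}{j!}.$$
Summing over arbitrarily many $j$ shows that it suffices to prove $\limsup_nLa_n\ge\kappa$.

Uniformly in $\alpha$, we have $\lambda_{n+1}(\alpha)-\lambda_n(\alpha)\le(1+o(1))\alpha/n$. Jensen's inequality then gives
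$$J_{n+1}/J_n\ge\exp\{-(1+o(1))a_n/n\}.$$
Suppose $\limsup La_n<\kappa'<\kappa$. Since $\sum_{2\le i\le n}1/(i\log i)=\log L+O(1)$, it follows that $J_n\ge c_0L^{-\kappa'}$. But
$$J_n\le\sup_\alpha\alpha^\kappa e^{-\lambda_n(\alpha)}\le CL^{-\kappa},$$
a contradiction. In the last inequality, for mixtures with $\alpha\ge1$, we used $\alpha^\kappa e^{-\lambda_n(\alpha)}\le\kappa!\prod_{\kappa<i<n}(1+1/i)^{-1}\le C/n$.

**(b)** By (9) and $\lambda_n'\le L+C$, we have $f_n(t)\le C\int_t^{t+1}f_n$. Hence
$$\sup_{T\le t\le\bar\alpha L}f_n(t)\le C\int_T^{\bar\alpha L+1}f_n .$$
By Proposition 7(ii), the right side tends to zero in probability as $n\to\infty$ and then $T\to\infty$. On $[0,T]$, $f_n\to f$ uniformly, and $f$ has the unique maximizer $\kappa/\bar b$. So $\hat\alpha_nL\to\kappa/\bar b$, and (11) gives the Poisson limit.

**(c)** Suppose $\alpha_nL\ge t>0$ along a subsequence. Stochastic monotonicity and (11) give $\Pi(K_n>k\mid Y,\alpha_n)\ge1-e^{-\rho t}+o_P(1)$ along it, so consistency fails.

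Suppose instead that $\alpha_nL\to0$. The same comparison, with $t$ arbitrarily small, gives $\Pi(K_n>k\mid Y,\alpha_n)\to0$. To exclude underestimation, apply Proposition 7(ii) at $\alpha=n^{-B'}$ with $A>B'\kappa$. By (9), $Z_{n,j}n^{-B'j}=O_P(n^{-B'\kappa})$. Hence $Z_{n,j}=O_P(n^{-B'})$ for all $j<\kappa$ and every $B'$. Since $\alpha_n\ge n^{-B}$, (9) and (12) give $\Pi(K_n<k\mid Y,\alpha_n)\to0$. ∎

## 7. Verification of (P1)–(P4)

For (P1) it suffices, arguing by contradiction, to consider sequences with $P_{G_n}\to P_0$ weakly in which all but $M$ atoms have combined weight tending to zero. Deleting those atoms changes $P_{G_n}$ by $o(1)$ in total variation. We pass to subsequences freely.

For (P3) we use the following consequence of the Remez inequality [13]. If $Q$ is an algebraic or trigonometric polynomial of bounded degree whose largest coefficient has modulus at least $c_0$, then
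$$\mathrm{Leb}\{|\zeta|\le T:|Q(\zeta)|\le u\}\le CTu^\beta\qquad(T\ge1).$$
Taking $T$ to be a small power of $1/u$ gives the following fact.

**(R)** Let $\zeta$ be a real function of the random atom $x$, and let the coefficients of such a $Q$ depend only on the coordinates of $x$ other than $z$. Suppose that $|\zeta|$ is tame, and so is the conditional density of $\zeta$ given those coordinates, evaluated at $\zeta$. Then $1/|Q(\zeta)|$ is tame.

The first assertion of (P4) has the same proof in all four models. The joint law of an observation and its latent counts or label has bounded Fisher information near $\xi^0$, and marginalization decreases $h$.

### 7.1 Mixtures

We use the classical fact that nonzero polynomial multiples of distinct Gaussian densities are linearly independent.

**(P1).** Along a subsequence, the $M$ weights converge, and each kernel converges vaguely to a Gaussian kernel, a point mass, or zero. The last two cases must carry limiting weight zero, because $P_0$ is a probability law with a density. By linear independence, the limiting mixing measure is $\xi^0$. So each $\theta_j^0$ is the limit of the location of an atom whose limiting weight is at least $w_j^0/M$.

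Put $c_*=\min_jw_j^0/(2M)$ and $C_0=1/c_*$. Let $\mathcal K_0$ consist of the configurations with the true locations and all weights at least $c_*$.

**(P2).** A linear relation gives a linear combination of the functions $f_{\theta_j^0}$, the components of $\nabla_\theta f_{\theta_j^0}$, and $\partial_zf_\theta$ that is orthogonal to every $y^te^{-|y|^2/2}$. By completeness of the Hermite functions, the combination vanishes. For each kernel, the constant $1$ and the components of $\nabla_\theta\log f_\theta$ are linearly independent polynomials. So all coefficients vanish.

**(P3).** Put $\sigma=1$ in M1, and take $\varphi_{t_l}=y_1^{l-1}e^{-|y|^2/2}$. Integration by parts and completion of the square give
$$v_l=A(\theta)\,\mathbb E\big[(l-1)X^{l-2}-X^l\big],\qquad X\sim N\Big(\zeta,\frac{\sigma^2}{1+\sigma^2}\Big),\quad\zeta=\frac z{1+\sigma^2}.$$
Here $A(\theta)=2^{-d/2}e^{-|\theta|^2/4}$ in M1, and $A(\theta)=(1+\sigma^2)^{-1/2}e^{-z^2/(2+2\sigma^2)}$ in M2.

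The expectation is a polynomial in $\zeta$ with leading term $-\zeta^l$. So $\gamma\cdot v/A$ is a nonzero polynomial for every unit $\gamma$ and every value of $\sigma^2/(1+\sigma^2)$ in $[0,1]$. By compactness, its largest coefficient is bounded below.

Under $H$, the variables $\sigma$, $1/\sigma$, $|z|$ and $1/A$ are tame. So are the conditional densities of $z$ and $\zeta$. Thus (R) gives (a). The functions $v$ and $\partial_zv$ are bounded, since the derivatives of $\varphi_{t_l}$ are bounded. This gives (b).

**(P4).** Let $p$ be the density of $P_\xi$. For numbers $a,a_i\ge0$ and $q\in[1,2]$,
$$\sqrt{p+\textstyle\sum_ia_i}-\sqrt p\le\sum_i\big(\sqrt{p+a_i}-\sqrt p\big),\qquad(\sqrt{p+a}-\sqrt p)^2\le\min\{a,a^2/p\}\le a^qp^{1-q}.$$
Normalization costs at most $|\eta|$ in Hellinger distance. Hence
$$h(P_\xi,P_{\xi\oplus\eta})\le|\eta|+\sum_{(w,\theta)\in\eta}w^{q/2}\Big(\int f_\theta^q\,p^{1-q}\Big)^{1/2},\qquad q=q(\theta).$$
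The integral equals $1$ when $q=1$. For $\theta\in\Theta'$, bound $p$ below by a constant times one of its components. In M1 the resulting Gaussian integral is uniformly bounded.

In M2, use a component whose standard deviation $\tilde\sigma$ is near $\sigma_*$. The integral is uniformly bounded provided $1/q-(1-\tilde\sigma^2/\sigma^2)$ is bounded below by a positive constant. By the definition of $q$, this holds on $\Theta'$ when $\tilde\sigma$ is close enough to $\sigma_*$.

### 7.2 Feature models

Put $Q_x(t)=1-we^{-t\cdot\theta}$ in F1 and $Q_x(t)=1-w+we^{t\cdot\theta}$ in F2. In F2, call $(1-w,-\theta)$ the *flip* of $(w,\theta)$. Flipping an atom translates the law of $\Lambda$.

Restrict $Q_x$ to a complex line $t=s\mathbf e$, where $\mathbf e$ is real, $\mathbf e\cdot\theta\ne0$, and $\mathbf e$ has positive entries in F1. The zeros are simple and are given, for $j\in\mathbb Z$, by
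$$s=\frac{\log w+2\pi ij}{\mathbf e\cdot\theta}\quad\text{(F1)},\qquad s=\frac{\log\frac{1-w}w+(2j+1)\pi i}{\mathbf e\cdot\theta}\quad\text{(F2)}.$$
Call the zero with the least positive imaginary part the *first zero*. Its height is inversely proportional to $|\mathbf e\cdot\theta|$. It determines $(w,\mathbf e\cdot\theta)$, up to a flip in F2.

**(P1).** By Laplace or Fourier transforms, the signal $\Lambda_n$ converges in law to the true signal $\Lambda_0$, which is discrete.

In F1, the at most $M$ summands $W\theta$ are nonnegative, hence tight. We may assume that their weights converge, and there are three cases.

* If $w\to0$, the summand tends to zero.
* If $w\to1$, then $(1-w)W$ tends to a gamma variable, so the summand tends to a gamma variable times a fixed vector. That vector is zero, since otherwise $\Lambda_0$ would have a nonatomic law.
* If $w$ tends to a point of $(0,1)$, then $\theta$ is bounded, and we may assume it converges.

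In F2, first flip atoms so that $w\le\frac12$, at the cost of a deterministic shift. Summands with $w\to0$ tend to zero. For the others $\theta$ is bounded, since otherwise $\Lambda_n$ would eventually give mass at most $1-w$ to any fixed ball. The shift is then bounded as well, and we may assume that all these quantities converge.

In both models, discard limiting atoms with $\theta=0$. Then $\Lambda_0$ is, up to a shift in F2, the signal of a finite collection of limiting atoms. Comparing transforms shows that the product of the $Q_x$ over this collection has the same zeros, with multiplicity, as the product over $\xi^0$.

Choose $\mathbf e$ so that $\theta\mapsto\mathbf e\cdot\theta$ is injective on the finite set consisting of $0$, all the locations involved, and their negatives. A zero of least positive height is the first zero of one factor in each product. These two factors come from the same atom, up to a flip in F2. Cancel them and repeat. The two collections therefore coincide, up to flips in F2.

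So we may take $\mathcal K_0=\{\xi^0\}$ in F1. In F2 we take the $2^k$ configurations obtained from $\xi^0$ by flips.

**(P2).** Continue a linear relation analytically in $t$, replacing $it$ by $t$ in F2. Direct differentiation shows that it takes the form
$$\sum_{j\le k}\frac{a_j+\mathbf b_j\cdot t}{Q_{x_j}(t)}+\text{(entire function)}=0 .$$
Here $(a_j,\mathbf b_j)$ is real, and it vanishes only if all coefficients attached to the $j$th atom vanish. The function $v_t(0,\theta)$, a nonzero multiple of $t_1e^{\pm t\cdot\theta}$, belongs to the entire part.

Choose $\mathbf e$ so that the numbers $|\mathbf e\cdot\theta_j|$ are distinct and nonzero, and $\mathbf b_j\cdot\mathbf e\ne0$ whenever $\mathbf b_j\ne0$. Suppose some $(a_j,\mathbf b_j)$ is nonzero, and among such $j$ take the one with the largest $|\mathbf e\cdot\theta_j|$. The first zero of $Q_{x_j}$ is not a zero of the denominator of any other nonzero term. It is not real, so it is not a zero of $a_j+s\,\mathbf b_j\cdot\mathbf e$ either. The left side then has a pole, a contradiction.

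So all $(a_j,\mathbf b_j)$ vanish, and then the coefficient of $v_t(0,\theta)$ vanishes too.

**(P3) in F1.** Take $t_l=(l/m,0,\dots,0)$ and $\zeta=e^{-z/m}$. Then
$$v_l=-\frac{rl}m\,\frac{\zeta^l}{1-w\zeta^l}.$$
The denominators lie in $(0,1]$. Hence $|\gamma\cdot v|\ge|Q(\zeta)|$ for the polynomial $Q=(\gamma\cdot v)\prod_l(1-w\zeta^l)$. Its lowest-order term comes from the least $l$ with $\gamma_l\ne0$ and is nonzero for every $w\in[0,1]$. By compactness, its largest coefficient is bounded below.

Under a gamma law, $e^z$ and $1/z$ are tame, and hence so is the density of $\zeta$. Thus (R) gives (a). For (b), take $\tau=C(1+z+z^{-2})$.

**(P3) in F2.** Take $t_l=(lt_0,0,\dots,0)$ with $t_0>0$ small and rational, and put $\zeta=t_0z$. Then
$$v_l=-(1-w)\,lt_0\,\frac{\sin l\zeta}{D_l},\qquad D_l=1-2w(1-w)(1-\cos l\zeta)\in[\cos^2(l\zeta/2),\,1].$$
Hence $|\gamma\cdot v|\ge(1-w)t_0|Q(\zeta)|$, where
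$$Q=\sum_l\gamma_l\,l\sin(l\zeta)\prod_{i\ne l}D_i .$$
This trigonometric polynomial is nonzero for every $w\in[0,1]$. For $w\in\{0,1\}$ this is the independence of the sines. Otherwise, take the largest $l$ with $\gamma_l\ne0$. The function $\sin(l\zeta)/D_l$ is a multiple of $D_l'/D_l$, so it has a complex pole with real part $\pi/l$. No term with smaller index has a pole there.

By compactness, the largest coefficient of $Q$ is bounded below. Also $1/(1-w)$ is tame, uniformly in $s\le\frac12$. So (R) gives (a). For (b), take $\tau=C\big(1+|z|+\sum_l\cos^{-4}(l\zeta/2)\big)$, which is tame by (R).

**(P4).** Adding an atom convolves the law of the observation with another law, and convolution contracts $h$. Therefore
$$h(P_\xi,P_{\xi\oplus\eta})\le\sum_{x\in\eta}h(P_\xi,P_{\xi\oplus\{x\}}).$$
Since $\Pr(W_x>0)\le Cw$, each term is at most $C\sqrt w$. It remains to improve this to $Cw$ for $\theta\in\Theta'$.

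Let $P'$ be the law of an observation from $\xi\oplus\{x\}$ given $W_x=1$, and let $w'=\Pr(W_x=1)\le Cw$. Then $P_{\xi\oplus\{x\}}$ is within $Cw^2$ in total variation of $(1-w')P_\xi+w'P'$. Hence
$$h(P_\xi,P_{\xi\oplus\{x\}})\le Cw+w'\,\|dP'/dP_\xi-1\|_{L^2(P_\xi)},$$
and it suffices to bound the last norm. In F2, joint convexity of the $\chi^2$ divergence bounds its square by $e^{|\theta|^2}-1$.

In F1, raising the count of the first atom of $\xi$ by one multiplies the probability of that count by at least $w_1\min\{r,1\}$. It also adds to the observation an independent Poisson vector with mean $\theta_1$. This vector equals any given unit coordinate vector $\mathbf e_i$ with probability bounded below. Therefore $P_\xi(y+\mathbf e_i)\ge c_0P_\xi(y)$ for all $y$ and $i$.

Now $P'$ is $P_\xi$ convolved with the law of a Poisson vector $X$ of mean $\theta$. So
$$P'(y)/P_\xi(y)\le\mathbb E\,c_0^{-|X|_1}\le e^{|\theta|_1/c_0},$$
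which is bounded on $\Theta'$.

This completes the verification of (P1)–(P4), and with it the proofs of Theorems 1–3. ∎
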